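# Target Detection via Quantum Illumination: The Optimal Probe and the Ultimate Range Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the maximum detection range allowed by quantum mechanics for a radar with $M$ modes and a budget of $K$ photons. The optimization covers all probes, all receivers and all adaptive strategies. For a target of unknown phase, one fixed entangled probe on $M+1$ modes performs at least as well as every adaptive strategy on $M$ modes, and we give its receiver operating characteristic exactly. For large $M$ we find the optimum for every fading law, signal brightness $N_S=K/M$ and background brightness, and we show that two-mode squeezed vacuum attains it. Entanglement divides the Boltzmann ratio of the effective noise by $1+1/N_S$, and no strategy does better. For a Rayleigh target in bright noise with $P_d=0.7$, $P_{fa}=10^{-6}$ and $N_S\approx10^{-2}$, the best possible free-space range is 1.48 times the best classical range.

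## I. INTRODUCTION

Entanglement can improve a sensor even when loss and noise destroy it before the measurement. In quantum illumination (QI), a signal probes a noisy region and its return is measured together with a stored idler [1]. With two-mode squeezed vacuum (TMSV), the error exponent exceeds that of coherent light by up to 6 dB [2]. A radar, however, is specified by its range at given detection and false-alarm probabilities $P_d$ and $P_{fa}$. Allahverdi, Qamat and Nowshadi [3] proposed a range equation in which QI gains a factor $(1+1/N_S)^{1/4}$. Range equations for particular receiver architectures have followed [4].

The ultimate range depends on the best receiver operating characteristic (ROC) over all strategies, about which there are several partial results. TMSV is optimal for an asymmetric error exponent [5], and adaptivity does not improve exponents of this type against a replacer channel [6]. Optimal probes can be taken to have a number-diagonal signal state [7,8]. Nair and Gu [9] gave a fidelity bound for all non-adaptive probes, which depends only on the total energy and is approached as $N_S\to0$. On the achievable side, sum-frequency receivers [10,11] and correlation-to-displacement receivers [12,13] have been analyzed for steady and fading targets. When the phase is unknown, identical copy-by-copy measurements give no advantage [14]. To our knowledge, the optimal ROC at nonzero brightness has not been determined.

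In this paper we determine it under a hard photon budget. Theorem 1 reduces every adaptive strategy to a non-adaptive probe of a fixed form. Theorem 2 gives the ROC at finite $M$ for an unknown phase. Theorem 3 gives the large-$M$ optimum for every target model, and the range equation follows from it.

The method builds on teleportation simulation of covariant channels [15,16]. Sectors of fixed excitation number have recently been used for capacity bounds; see [17] and the works cited in [18]. Our simulation splits off one mode at a time and reuses the rest of the probe, which makes it exact for a single run of an adaptive strategy. We also use the standard duality of $U(M)$ and $SU(1,1)$ [19], and a limit of the kind known as quantum local asymptotic normality [20]. We derive what we need from both.

Sec. II finds the optimal quantum and classical strategies. Sec. III derives and compares their range equations, and Sec. IV concludes.

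## II. QUANTUM VS CLASSICAL ILLUMINATION

### A. Target model and detection strategies

Let $N_B>0$ be the background brightness, and put $\nu=N_B+1$ and $q=N_B/\nu$. Each transmitted mode passes through the thermal-loss channel $\mathcal N_\kappa$, $|\kappa|<1$. This channel maps a coherent state $|\alpha\rangle$ to a thermal state of brightness $N_B$ displaced by $\kappa\alpha$. As in [2,3,9], the noise is the same under both hypotheses. If the target is absent, $\kappa=0$. If it is present, $\kappa$ is drawn once from a known distribution and is common to all modes.

We use three standard properties.

- $\mathcal N_\kappa^{\otimes m}$ commutes with every passive linear-optical unitary $\hat U$, $U\in U(m)$.
- A phase shift $\phi$ at the input replaces $\kappa$ by $\kappa e^{i\phi}$.
- $\mathcal N_\kappa$ is a pure loss of amplitude $\kappa/\sqrt\nu$ followed by a quantum-limited amplifier of gain $\nu$ [9].

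A *strategy* sends $M$ modes, one at a time. Before each transmission it may apply any operation to its quantum memory and the earlier returns. It ends with a measurement that raises an alarm with probability $P(\kappa)$. Thus $P_{fa}=P(0)$ and $P_d=\mathbb E\,P(\kappa)$.

A strategy has *budget* $K$ if nondestructive photon counts of the outgoing modes would never add up to more than $K$, whatever comes back. A similar cutoff is used in [21]. We write $D^*_{M,K}(P_{fa})$ for the supremum of $P_d$ over such strategies with false-alarm probability at most $P_{fa}$.

Purify the strategy and the channels, and expand each outgoing mode in number states. After $t$ uses, the state is a sum over sequences $(n_1,\dots,n_t)$. The squared norm of each term is the probability of that sequence of counts, so terms with total above $K$ vanish. Let $\psi_{t,j}$ be the sum of the terms with total $j$. The final state is $\sum_{j\le K}\psi_{M,j}$. If $\kappa$ is replaced by $\kappa e^{i\phi}$, it becomes $\sum_j e^{ij\phi}\psi_{M,j}$.

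### B. Optimal quantum illumination

The $k$-photon sector of $m$ modes has projector $\Pi^{(m)}_k$ and dimension $d_k^{(m)}=\binom{k+m-1}{k}$. For a probability distribution $p$, define the signal-idler states

$$|\Phi^{(m)}_k\rangle=\frac1{\sqrt{d^{(m)}_k}}\sum_{n_1+\dots+n_m=k}|\mathbf n\rangle_S|\mathbf n\rangle_I,\qquad |\Psi^{(m)}_p\rangle=\sum_k\sqrt{p_k}\,|\Phi^{(m)}_k\rangle. \tag{1}$$

A probe *reproduces* a strategy if some receiver for that probe has the same $P(\kappa)$ for all $\kappa$.

**Theorem 1.**

(a) $\Phi_K^{(M)}$ reproduces every strategy that always sends exactly $K$ photons.

(b) $\Psi_p^{(M)}$ reproduces every non-adaptive strategy whose total signal photon number has distribution $p$.

(c) Let a strategy have budget $K$, and let $p_k=0$ for $k<K$. Then $\Psi_p^{(M+1)}$ has a receiver whose alarm probability, for every $\kappa$, is

$$\int_{-\pi}^{\pi}\mu_p(\phi)\,P(\kappa e^{i\phi})\,d\phi,\qquad \mu_p(\phi)=\frac1{2\pi}\Big|\sum_k\sqrt{p_k}\,e^{ik\phi}\Big|^2. \tag{2}$$

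*Proof.* We first show how to split one channel use off the probe. Suppose the receiver holds $m$ idlers, the corresponding $m$ returns, and a local mode $S'$ that it wishes to transmit. For $U\in U(m)$, define a map from $S'I_1\cdots I_m$ to $I_2\cdots I_m$ by

$$T_U=\sum_{k\ge n}\sqrt{\frac{d_k^{(m)}}{d_{k-n}^{(m-1)}}}\;\langle n|_{S'}\,\langle n|_{I_1}\,\Pi^{(m-1)}_{k-n}\,\hat U^{\mathsf T}. \tag{3}$$

Here $\hat U^{\mathsf T}$ is the transpose in the number basis and acts on the idlers. For $m=1$ we keep only $k=n$ and set $d^{(0)}_0=1$.

The photon-number sectors are inequivalent irreducible representations of $U(m)$. In the Haar average of $T_U^\dagger T_U$, the terms with different $n$ on the two sides change the idler photon number, so they vanish by Schur's lemma. In the remaining terms, $|n\rangle\langle n|_{I_1}\otimes\Pi^{(m-1)}_{k-n}$ averages to $\Pi_k^{(m)}d^{(m-1)}_{k-n}/d^{(m)}_k$. Hence

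$$\int T_U^\dagger T_U\,dU=\sum_{k\ge n}|n\rangle\langle n|_{S'}\otimes\Pi_k^{(m)}.$$

The $T_U$ therefore define a measurement with outcome $U$ on the range of this projector. We complete it arbitrarily elsewhere.

On $\Phi_k^{(m)}$, applying $\hat U^{\mathsf T}$ to the idlers is the same as applying $\hat U$ to the signals. Therefore

$$T_U\,|n\rangle_{S'}|\Phi_k^{(m)}\rangle=\hat U_S\,|n\rangle_{S_1}|\Phi_{k-n}^{(m-1)}\rangle\qquad(n\le k). \tag{4}$$

The coefficient is 1 for all $n$, $k$ and $U$. Equation (4) thus preserves superpositions of $n$ and $k$, and entanglement with other systems.

The measurement does not act on the signals, so it can be made after they have passed through the channel. By covariance, applying $\hat U^\dagger$ to the returns removes $\hat U_S$. The first return is then exactly what transmitting $S'$ would have produced. The other $m-1$ pairs form a probe of the same type, with $n$ fewer photons.

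To prove (c), the receiver runs the strategy locally and replaces each transmission by this step. After $t$ steps the joint state is

$$\sum_k\sum_{j\le K}\sqrt{p_k}\;|\psi_{t,j}\rangle\,|\Phi_{k-j}^{(M+1-t)}\rangle, \tag{5}$$

where the channel is understood to act on the signal half of the last factor. This holds at $t=0$. The next operation of the strategy acts only on the first factor and produces $S'$. All nonzero terms have $n\le K-j\le k-j$, so Eq. (4) gives Eq. (5) for $t+1$.

At $t=M$, discard the last pair. The states $\Phi_r^{(1)}$ are orthonormal, so $|\psi_{M,j}\rangle\langle\psi_{M,j'}|$ acquires the weight

$$\sum_{r\ge0}\sqrt{p_{r+j}\,p_{r+j'}}=\int_{-\pi}^\pi\mu_p(\phi)\,e^{i(j-j')\phi}\,d\phi .$$

No term is missing from the left side, because $p_k=0$ for $k<K$ and $j,j'\le K$. This proves Eq. (2).

For (a), start instead from $\Phi_K^{(M)}$. In the last step $m=1$, and only $n=K-j$ occurs. The probe is used up and nothing is discarded.

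For (b), write the purified probe as $\sum_k\sqrt{p_k}|\chi_k\rangle$, where $\chi_k$ has $k$ signal photons. The receiver prepares $\chi_k$ locally, coherently controlled by the total photon number of its idlers. It then proceeds as in (a), using the same operations in every branch. ∎

We next compute the output of these probes. Write $d_k=d_k^{(M)}$, with $d_{-1}=0$. Let $\hat N_R$ and $\hat N_I$ be the total return and idler photon numbers, and let

$$Q=\sum_{i=1}^M\hat a_{R_i}\hat a_{I_i}.$$

The Choi operator $J_\kappa=\sum_{\mathbf n,\mathbf n'}\mathcal N_\kappa^{\otimes M}(|\mathbf n\rangle\langle\mathbf n'|)\otimes|\mathbf n\rangle\langle\mathbf n'|$ equals

$$J_\kappa=\nu^{-M}\,e^{\kappa Q^\dagger/\nu}\,q^{\hat N_R}\,y^{\hat N_I}\,e^{\bar\kappa Q/\nu},\qquad y=1-|\kappa|^2/\nu. \tag{6}$$

Indeed, both sides have expectation $\nu^{-M}\exp(-|\boldsymbol\beta-\kappa\boldsymbol\alpha|^2/\nu)$ in the coherent state $|\boldsymbol\beta\rangle_R|\bar{\boldsymbol\alpha}\rangle_I$. These expectations determine all number-state matrix elements.

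Let $\mathcal H_{\ell,k}$ be the kernel of $Q$ in the sector with $\ell$ return photons and $k$ idler photons. Since $[Q,Q^\dagger]=M+\hat N_R+\hat N_I>0$, the operator $Q^\dagger$ is injective. Each sector is the orthogonal sum of $\mathcal H_{\ell,k}$ and the image under $Q^\dagger$ of the sector $(\ell-1,k-1)$. Thus

$$h_{\ell,k}:=\dim\mathcal H_{\ell,k}=d_\ell d_k-d_{\ell-1}d_{k-1}.$$

For $v\in\mathcal H_{\ell,k}$, the commutator gives $QQ^{\dagger n}v=n(M+\ell+k+n-1)Q^{\dagger(n-1)}v$. Normalizing these ladders identifies the return-idler space with $\big(\bigoplus_{\ell,k}\mathcal H_{\ell,k}\big)\otimes\mathrm{span}\{|n\rangle\}$, where

$$\hat N_R=\ell+n,\qquad \hat N_I=k+n,\qquad Q|n\rangle=\sqrt{n(M+\ell+k+n-1)}\;|n-1\rangle. \tag{7}$$

We call $n$ the *pair number*.

The output of $\Phi_K^{(M)}$ is $\Pi_KJ_\kappa\Pi_K/d_K$, with $\Pi_K$ acting on the idlers. This projector selects the single level $n=K-k$ in each ladder. The output is therefore a multiple of the identity on each space $\mathcal H_{\ell,K-n}\otimes|n\rangle$, for every $\kappa$. Measuring $(\ell,n)$ loses no information.

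By Eq. (7), $\|Q^j|n\rangle\|^2=j!^2\binom nj\binom{M+K+\ell-1}{j}$. Expanding Eq. (6) then gives the outcome distribution $P_0(\ell,n)\Lambda_\kappa(\ell,n)$, for $\ell\ge0$ and $0\le n\le K$, with

$$P_0(\ell,n)=\frac{h_{\ell,K-n}}{d_K}\,\frac{q^{\ell+n}}{\nu^{M}}, \tag{8}$$

$$\Lambda_\kappa(\ell,n)=\Big(1-\frac{|\kappa|^2}{\nu}\Big)^{K}\sum_{j=0}^n\binom nj\binom{M+K+\ell-1}{j}\left[\frac{|\kappa|^2}{N_B(\nu-|\kappa|^2)}\right]^j. \tag{9}$$

Let $D_{M,K}(P_{fa})$ be the detection probability of the randomized threshold test on $\mathbb E\,\Lambda_\kappa(\ell,n)$. By the Neyman-Pearson lemma, this is the optimal ROC of $\Phi_K^{(M)}$.

**Theorem 2.** Let the phase of $\kappa$ be uniform and independent of $|\kappa|$, and let $|\kappa|$ have any distribution. For all $M$, $K$, $N_B$ and $P_{fa}$,

$$D_{M,K}(P_{fa})\le D^*_{M,K}(P_{fa})\le D_{M+1,K}(P_{fa}). \tag{10}$$

The left side is the exact optimum among adaptive strategies that send exactly $K$ photons. Among non-adaptive probes with *mean* photon number at most $K$, the exact optimum is

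$$\sup\Big\{\sum_kp_kD_{M,k}(f_k)\;:\;\sum_kkp_k\le K,\ \sum_kp_kf_k\le P_{fa}\Big\}, \tag{11}$$

where $p$ is a probability distribution and $0\le f_k\le1$.

*Proof.* The probe $\Phi_K^{(M)}$ has budget $K$, which gives the lower bound. For the upper bound, apply Theorem 1(c) with $p_K=1$. Then $\mu_p$ is uniform, and the phase average in Eq. (2) changes neither $P_{fa}$ nor $P_d$. The claim for exactly $K$ photons is Theorem 1(a).

For Eq. (11), Theorem 1(b) reduces the probe to some $\Psi_p^{(M)}$. Averaging over the phase removes all coherence between different $k$, under both hypotheses. The receiver may therefore measure $k$ and use the optimal test for $\Phi_k^{(M)}$ at some false-alarm level $f_k$. ∎

Thus, for an unknown phase, feedback is worth at most one extra mode. Since Eq. (9) does not depend on the phase, Eq. (10) also holds when $P_d$ is evaluated at the worst-case phase.

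### C. Gaussian state quantum illumination

We now allow any phase distribution, including a known phase. Consider the limit of a large time-bandwidth product and a distant target:

$$M\to\infty,\qquad K/M\to N_S\in(0,\infty),\qquad \kappa=u\sqrt{\nu/K}. \tag{12}$$

Here $N_B$ and the distribution of $u$ are fixed. Values of $u$ for which $|\kappa|\ge1$ have vanishing probability and may be treated arbitrarily.

For $0\le w<1$, define the single-mode state

$$\tau_{u,w}=(1-w)\,e^{-|u|^2}\,e^{\sqrt{1-w}\,u\,\hat b^\dagger}\,w^{\hat b^\dagger\hat b}\,e^{\sqrt{1-w}\,\bar u\,\hat b}. \tag{13}$$

This is a thermal state with Boltzmann ratio $w$, displaced by $u/\sqrt{1-w}$. Equivalently, it is the coherent state $|u\rangle$ after a quantum-limited amplifier of gain $1/(1-w)$. Let $D_w(P_{fa})$ be the optimal ROC for testing $\tau_{0,w}$ against $\mathbb E\,\tau_{u,w}$. It is concave in $P_{fa}$, and hence continuous on $(0,1)$.

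Throughout this subsection,

$$w=\frac{N_B}{N_B+1}\cdot\frac{N_S}{N_S+1}=\frac{q}{1+1/N_S}. \tag{14}$$

**Lemma 1.** Let $\rho_\kappa$ be the output of $M$ TMSV pairs whose brightness tends to $N_S$. There are states $\Omega_M$ on $\bigoplus\mathcal H_{\ell,k}$, independent of $u$, such that $\|\rho_\kappa-\Omega_M\otimes\tau_{u,w}\|_1\to0$ for every $u$.

*Proof.* For brightness $N$, put $x=N/(N+1)$. Then $\rho_\kappa=(1-x)^Mx^{\hat N_I/2}J_\kappa x^{\hat N_I/2}$. By Eqs. (6) and (7), its block $(\ell,k)$ is

$$\frac{(1-x)^Mq^\ell x^k}{\nu^M(1-qx)}\,\mathbb 1\otimes B_{\ell,k},\qquad B_{\ell,k}=(1-qx)\,y^k\,e^{cQ^\dagger}(qxy)^{\hat n}e^{\bar cQ},$$

with $c=\kappa\sqrt x/\nu$. The first factors define $\Omega_M$.

At $\kappa=0$, every $B_{\ell,k}$ is the thermal state of ratio $qx$. Hence $\Omega_M$ is normalized and $n$ is geometric. In that case all returns and idlers are independent thermal modes. By Chebyshev's inequality, $(\ell/M,k/M)$ lies in a shrinking neighborhood $W_M$ of $(N_B,N_S)$ with $\Omega_M$-probability tending to one.

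Uniformly on $W_M$, and for fixed $n$,

$$y^k\to e^{-|u|^2},\qquad qxy\to w,$$

$$|c|^2(M+\ell+k+n-1)\to|u|^2\frac{1+N_B+N_S}{\nu(N_S+1)}=(1-w)|u|^2 .$$

Each matrix element of $B_{\ell,k}$ is a finite sum, so it converges uniformly on $W_M$ to the corresponding element of Eq. (13).

Given $\epsilon>0$, choose $L$ so that $\tau_{u,w}$ has weight above $1-\epsilon$ on $n\le L$. Let $E$ project onto $W_M$ and $n\le L$. Then $\|E(\rho_\kappa-\Omega_M\otimes\tau_{u,w})E\|_1\to0$. Both states are normalized, so for large $M$ both have weight above $1-\epsilon$ on $E$. By the gentle measurement lemma, each is within $2\sqrt\epsilon$ in trace norm of its projection. Letting $\epsilon\to0$ proves the claim. ∎

The next lemma controls the phase fluctuations in Eq. (2).

**Lemma 2.** Every strategy with budget $K\ge1$ satisfies, for $\kappa=u\sqrt{\nu/K}$,

$$|P(\kappa e^{i\phi})-P(\kappa)|\le|u|\,e^{|u|+1/2}\,|\phi|. \tag{15}$$

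*Proof.* Absorb the amplifier into the strategy. Dilate the pure loss by

$$|n\rangle\mapsto(\zeta_1\hat r^\dagger+\zeta_2\hat e^\dagger)^n|0\rangle/\sqrt{n!},$$

where $\hat r$ is the output mode and $\hat e$ is the environment. The final purified state $\psi(\zeta)$ is a vector-valued polynomial of degree at most $K$ in $\zeta\in\mathbb C^2$. It has unit norm whenever $\|\zeta\|=1$.

For a unit vector $\zeta$, apply the maximum principle on $|\lambda|\le1$ to the polynomials $\psi(\lambda\zeta)$ and $\lambda^K\psi(\zeta/\lambda)$. This gives $\|\psi(\zeta)\|\le\max(1,\|\zeta\|^K)$ on all of $\mathbb C^2$.

The physical point has $\zeta_1=u/\sqrt K$ and $\zeta_2=\sqrt{1-|\zeta_1|^2}$. Moving $\zeta_1$ by $K^{-1/2}$ keeps $\|\zeta\|^2\le1+(2|u|+1)/K$. Cauchy's estimate therefore gives $\|\partial_{\zeta_1}\psi\|\le\sqrt K\,e^{|u|+1/2}$, and the same bound holds for every phase of $u$.

Integrate along the arc of length $|u||\phi|/\sqrt K$. Outcome probabilities of two unit vectors differ by at most the norm of their difference, which yields Eq. (15). ∎

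**Theorem 3.** In the limit (12), for every distribution of $u$ and every $0<P_{fa}<1$,

$$\lim D^*_{M,K}(P_{fa})=D_w(P_{fa}), \tag{16}$$

with $w$ given by Eq. (14). Non-adaptive TMSV, truncated to the budget, attains this limit.

*Proof.* The state of $m$ TMSV pairs is $\Psi_p^{(m)}$ with $p_k=d_k^{(m)}(1-x)^mx^k$. Take the brightnesses $N^\pm=(K/M)(1\pm M^{-1/4})$. The total photon number has variance $O(M)$, while its mean differs from $K$ by an amount of order $M^{3/4}$.

*Achievability.* With $M$ pairs of brightness $N^-$, the probability of $k>K$ tends to zero. Truncation therefore changes the probe by $o(1)$ in trace norm. The receiver discards $\Omega_M$ and applies the optimal single-mode test at level $P_{fa}-\epsilon$. Lemma 1 and dominated convergence over $u$ give $\liminf D^*_{M,K}(P_{fa})\ge D_w(P_{fa}-\epsilon)$. Now let $\epsilon\to0$.

*Converse.* Take $M+1$ pairs of brightness $N^+$, and let $p'$ be $p$ conditioned on $k\ge K$. Then $\|\sqrt{p'}-\sqrt p\|_2\to0$. Under $p$, we have $k/M\to N_S$ in probability, so

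$$\frac{p_{k+1}}{p_k}=\frac{x(M+1+k)}{k+1}\to1$$

in probability. It follows that $\sum_k\sqrt{p_kp_{k+1}}\to1$, and hence

$$\int\mu_{p'}(\phi)\cos\phi\,d\phi=\sum_k\sqrt{p'_kp'_{k+1}}\to1 .$$

Thus $\mu_{p'}$ concentrates at $\phi=0$.

Apply Theorem 1(c) with $p'$ to any strategy of budget $K$. The false-alarm probability is unchanged. By Lemma 2 and dominated convergence, the detection probability changes by $o(1)$, uniformly over strategies. Replacing $\Psi_{p'}$ by $\Psi_p$ costs another $o(1)$. So does replacing its output by $\Omega_{M+1}\otimes\tau_{u,w}$, by Lemma 1.

Since $\Omega_{M+1}$ does not depend on $u$, we obtain a single-mode test with false-alarm probability at most $P_{fa}+o(1)$ and detection probability at least $P_d-o(1)$. Continuity of $D_w$ completes the proof. ∎

The correlation-to-displacement receiver leaves one displaced thermal mode [12,13]. In the limit (12), the formulas of [13] identify this mode as $\tau_{u,x}$ with $x=N_S/(N_S+1)$. Theorem 3 shows that this receiver becomes optimal at every brightness as $N_B\to\infty$. At finite $N_B$, the pair mode of Eq. (7) has a noise ratio smaller by the factor $q$.

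### D. Coherent state classical illumination

A classical illumination (CI) system sends coherent states with amplitudes $\alpha_t$ such that $\sum_t|\alpha_t|^2\le K$. The amplitudes may be random and chosen adaptively, and the receiver is unrestricted.

A single pulse of amplitude $\sqrt K$ returns in the state $\tau_{u,q}$. Mixing this return with a thermal mode of brightness $N_B$ on a beam splitter yields two independent displaced thermal states. Their displacements can be set to $\kappa\alpha_1$ and $\kappa\sqrt{K-|\alpha_1|^2}$. Repeating this familiar step on the second output reproduces any classical strategy.

The optimal classical ROC is therefore exactly $D_q$. The best classical and quantum systems face the same single-mode problem, with the same signal $u$. They differ only in the noise ratio, which is $q$ for CI and $q/(1+1/N_S)$ for QI.

## III. RANGE EQUATION

### A. Maximum range of the best classical system

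We use the link budget of [3]. The mean round-trip transmissivity at range $R$ is

$$\eta=\frac{\sigma GAF^2}{(4\pi)^2R^4},\qquad F=10^{-\gamma R/10}. \tag{17}$$

Here $\sigma$ is the mean radar cross section, $G$ and $A$ are the antenna gain and aperture, and $\gamma$ is the absorption coefficient.

Write $\kappa=\sqrt\eta\,\xi$, where the fading variable $\xi$ is almost surely nonzero and $\mathbb E|\xi|^2=1$. Then $u=\sqrt s\,\xi$, with

$$s=\frac{\eta MN_S}{N_B+1}. \tag{18}$$

The ROC $D_w$ is continuous in $s$. It is nondecreasing in $s$, because mixing with a thermal mode of ratio $w$ scales $u$ down. It is nonincreasing in $w$, because amplification increases $w$ at fixed $u$.

For $0<P_{fa}<P_d<1$, let $\mathcal S(w)$ be the least $s$ for which $D_w(P_{fa})\ge P_d$. By Sec. II.D, a classical system can meet the specification if and only if $s\ge\mathcal S(q)$. Its maximum range is

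$$R^{(CI)}_{max}=\left(\frac{\sigma GAMN_SF^2}{(4\pi)^2(N_B+1)\,\mathcal S(q)}\right)^{1/4}. \tag{19}$$

The factor $F$ is evaluated at the maximum range. If $R_0$ is the value for $F=1$, the solution is $W_0(\Gamma R_0)/\Gamma$, where $\Gamma=\gamma\ln10/20$ and $W_0$ is the Lambert function, as in [4].

### B. Maximum range of the best quantum system

By Theorem 3, the limiting optimum over all quantum strategies meets the specification if and only if $s\ge\mathcal S(w)$, with $w$ from Eq. (14). The ultimate range equation, valid in the limit (12), is therefore

$$\boxed{\;R^{(QI)}_{max}=\left(\frac{\sigma GAMN_SF^2}{(4\pi)^2(N_B+1)\;\mathcal S\!\left(\dfrac{q}{1+1/N_S}\right)}\right)^{1/4}\;} \tag{20}$$

The factor $1+1/N_S$ of [3] does appear, but it divides the argument of the threshold function rather than the threshold. In free space the range gain is $[\mathcal S(q)/\mathcal S(w)]^{1/4}$. Absorption can only reduce it.

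If the phase is uniform, $\mathbb E\,\tau_{u,w}$ is diagonal in $n$. By Eq. (13), the likelihood ratio is

$$\mathbb E\Big[e^{-|u|^2}L_n\big(-(1-w)|u|^2/w\big)\Big],$$

where $L_n$ is a Laguerre polynomial. This ratio increases with $n$, so the optimal receiver counts pairs and applies a threshold.

For a Rayleigh target, $\xi$ is complex Gaussian, and $\mathbb E\,\tau_{u,w}$ is thermal with ratio $(w+s)/(1+s)$. The optimal ROC joins the points

$$P_{fa}=w^{n_0},\qquad P_d=\Big(\frac{w+s}{1+s}\Big)^{n_0},\qquad n_0=0,1,2,\dots \tag{21}$$

by straight lines. When $n_0=\ln P_{fa}/\ln w$ is an integer,

$$\mathcal S(w)=\frac{P_d^{1/n_0}-w}{1-P_d^{1/n_0}}. \tag{22}$$

As $w\to1$, this tends to Swerling's classical threshold $\ln P_{fa}/\ln P_d-1$ [22]. For $w\le P_{fa}$, the segment between $n_0=0$ and $n_0=1$ gives

$$\mathcal S(w)=\frac{P_d-P_{fa}}{1-P_d}. \tag{23}$$

The gain therefore saturates once $w\le P_{fa}$.

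Table 1 evaluates these formulas for the specification used in [3]. We take $N_B\to\infty$, since the noise power assumed there corresponds to $N_B>600$.

**Table 1.** Rayleigh target in free space, with $P_d=0.7$ and $P_{fa}=10^{-6}$. The best classical system needs $s=37.7$.

| $N_S$ | $w$ | $\mathcal S(w)$ | Optimal range gain | $(1+1/N_S)^{1/4}$ of [3] |
|---|---|---|---|---|
| $1/9$ | $10^{-1}$ | 14.6 | 1.27 | 1.78 |
| $1/99$ | $10^{-2}$ | 7.83 | 1.48 | 3.16 |
| $1/999$ | $10^{-3}$ | 5.12 | 1.65 | 5.62 |
| $\le10^{-6}$ | $\le10^{-6}$ | 2.33 | 2.01 | $\ge31.6$ |

For comparison, the fading bound of Nair and Gu [9] makes the squared fidelity at least $1/(1+s)$ in this limit. Any test bounds the fidelity above by

$$f=\sqrt{P_{fa}P_d}+\sqrt{(1-P_{fa})(1-P_d)}\approx0.549 .$$

Together these require only $s\ge2.32$, at every brightness. Under a hard budget with $N_S\approx10^{-2}$, Theorem 3 raises this requirement by 5.3 dB, extends it to adaptive strategies, and shows that it is attained.

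The gain is also bounded for a steady target of known phase. There the quantum threshold is at least the pure-state value $\mathcal S(0)=-2\ln f\approx1.20$. A classical homodyne receiver needs at most $s=(4.753+0.524)^2/2\approx13.9$, where the two numbers are the standard normal quantiles of $1-P_{fa}$ and $P_d$. The gain is thus below 1.85 at every brightness. The unbounded gain predicted in [3] cannot be reached against the best classical system.

## IV. CONCLUSION

We have shown that a maximally entangled state of fixed photon number, given one extra mode, is at least as good as every adaptive strategy for detecting a target of unknown phase. Its ROC follows exactly from Eqs. (8) and (9). For large $M$, TMSV is optimal over the whole ROC, for every target model and every signal and background brightness. The resulting range equation (20) is both achievable and an upper limit.

The results have the following scope. The adaptive bounds assume a hard photon budget; under a mean-energy constraint we treat only non-adaptive probes, in Theorem 1(b) and Eq. (11). Theorem 3 is a limit without a convergence rate, although Eq. (10) applies at any finite $M$. Achievability assumes ideal idler storage and an ideal joint receiver. Imperfections in either can only shorten the range, so Eq. (20) remains an upper limit for practical systems in this model.

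## REFERENCES

[1] S. Lloyd, Science **321**, 1463 (2008).

[2] S.-H. Tan et al., Phys. Rev. Lett. **101**, 253601 (2008).

[3] H. Allahverdi, M. H. Qamat and M. Nowshadi, arXiv:2108.10151 (2021).

[4] H. Allahverdi and A. Motazedifard, arXiv:2606.10436 (2026).

[5] G. De Palma and J. Borregaard, Phys. Rev. A **98**, 012101 (2018).

[6] T. Cooney, M. Mosonyi and M. M. Wilde, Commun. Math. Phys. **344**, 797 (2016).

[7] M. Bradshaw et al., arXiv:2010.09156 (2020).

[8] R. Nair and M. Gu, arXiv:2306.15256 (2023).

[9] R. Nair and M. Gu, Optica **7**, 771 (2020).

[10] Q. Zhuang, Z. Zhang and J. H. Shapiro, arXiv:1703.02463 (2017).

[11] Q. Zhuang, Z. Zhang and J. H. Shapiro, arXiv:1706.05561 (2017).

[12] H. Shi, B. Zhang and Q. Zhuang, arXiv:2207.06609 (2022).

[13] X. Chen and Q. Zhuang, arXiv:2212.08190 (2022).

[14] K. Shiraiwa and S. Kukita, arXiv:2608.13997 (2026).

[15] G. Chiribella, G. M. D'Ariano and P. Perinotti, J. Math. Phys. **50**, 042101 (2009).

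[16] S. Pirandola and C. Lupo, Phys. Rev. Lett. **118**, 100502 (2017).

[17] S. Pirandola, arXiv:2611.29650 (2026).

[18] H. K. Mishra and M. M. Wilde, arXiv:2610.18827 (2026).

[19] R. Howe, Trans. Amer. Math. Soc. **313**, 539 (1989).

[20] M. Guţă and J. Kahn, Phys. Rev. A **73**, 052108 (2006).

[21] A. Arqand and G. Smith, arXiv:2610.13854 (2026).

[22] P. Swerling, IRE Trans. Inf. Theory **6**, 269 (1960).
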